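\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\cof}{cof}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
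\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[A Nonlinearly Viscoelastic Ball]{Global Dynamics of a Nonlinearly Viscoelastic Ball with Large Radial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For three-dimensional nonlinear viscoelasticity of strain-rate type with a frame-indifferent viscous stress, global solvability with large data is a long-standing problem. We solve it for radially symmetric motions of a solid ball, for a class of materials that includes compressible neo-Hookean, Mooney--Rivlin and Ogden solids with viscous stresses linear in the strain rate. No higher-gradient term is added. For initial data of any size, and for a clamped or traction-free boundary, there is a unique global classical radial solution. Its principal stretches stay positive and finite up to the center, so neither cavitation nor total compression occurs in finite time. For a clamped neo-Hookean ball we also prove exponential convergence to the homogeneous deformation, for every boundary stretch. The same results hold in a disk.
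\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $\Omega$ be the unit ball of $\RR^n$, $n=2,3$. A viscoelastic solid of strain-rate (Kelvin--Voigt) type, with reference configuration $\Omega$ and unit reference density, obeys
\begin{equation}\label{VE}
\begin{cases}
\by_{tt}=\Div\big(DW(\nabla\by)+S(\nabla\by,\nabla\by_t)\big)&\text{in }(0,\infty)\times\Omega,\\
\det\nabla\by>0&\text{in }[0,\infty)\times\overline\Omega,\\
(\by,\by_t)|_{t=0}=(\by_0,\bu_0)&\text{in }\Omega.
\end{cases}
\end{equation}
The unknown $\by(t,\bX)$ is the position of the particle $\bX$ at time $t$. On $\partial\Omega$ the body is either clamped or free of traction:
\begin{equation*}
{\rm (D)}\quad \by=\by_0,\qquad\qquad {\rm (T)}\quad (DW+S)\bX=\boldsymbol{0}.
\end{equation*}
The stored energy is isotropic:
\begin{equation}\label{W}
W(F)=\Phi(\lambda_1,\dots,\lambda_n)+h(\det F),
\end{equation}
where $\lambda_i$ are the singular values of $F$, the function $\Phi\geq0$ is smooth and symmetric on $(0,\infty)^n$, and $h\geq0$ is smooth on $(0,\infty)$. With $\CC=F^\top F$, the viscous stress is
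\begin{equation}\label{S}
S(F,\dot F)=\frac12\sum_{i}F\,M_i(\CC)\,\dot\CC\,M_i(\CC),
\end{equation}
where finitely many smooth functions $M_i:(0,\infty)\to(0,\infty)$ act on $\CC$ by the functional calculus. This stress is frame-indifferent and linear in $\dot F$, and $S:\dot F=\frac14\sum_i|M_i^{1/2}\dot\CC M_i^{1/2}|^2\geq0$. Its \emph{viscosity function} is
\begin{equation*}
\mu(\lambda):=\lambda^2\sum_iM_i(\lambda^2)^2 .
\end{equation*}
Every smooth positive $\mu$ arises in this way.

Our model example for $n=3$ is the compressible Mooney--Rivlin solid
\begin{gather}
W(F)=\frac{c_1}{2}|F|^2+c_2|\cof F|^2+c_3(\det F)^q+c_4(\det F)^{1-\gamma},\qquad c_i\geq0,\label{MR}\\
S=\frac{\nu_0}{2}F\CC^{-1}\dot\CC\CC^{-1}+\frac{\nu_1}{2}F\dot\CC,\qquad \mu(\lambda)=\nu_0\lambda^{-2}+\nu_1\lambda^2,\qquad \nu_0,\nu_1>0.\label{model}
\end{gather}
The first term of $S$ is the Newtonian stress with constant kinematic viscosity. The second is the Kelvin--Voigt law for the Green strain.

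We prove that large radial data give rise to global classical solutions of \eqref{VE} for a class of materials of the form \eqref{W}--\eqref{S}. This class contains \eqref{MR}--\eqref{model} for all $1<\gamma<3$ and $1\leq q<6$.

\subsection{Background of the problem}
In one space dimension, the large-data theory of \eqref{VE} is classical; see Dafermos \cite{Daf}, Andrews \cite{And}, Pego \cite{Pego} and Antman--Seidman \cite{AS}. In several dimensions, global weak solutions are known for the viscous stress $S=\dot F$, by Rybka \cite{Ryb}, Friesecke--Dolzmann \cite{FD} and Koumatos--Lattanzio--Spirito--Tzavaras \cite{KLST}. That stress is not frame-indifferent (see Antman \cite{Ant}), and these results do not enforce $\det\nabla\by>0$.

For frame-indifferent stresses, Potier-Ferry \cite{PF} obtained global solutions near a stable equilibrium, and Lewicka--Mucha \cite{LM} obtained local solutions. Demoulini \cite{Dem} constructed measure-valued solutions under linear growth conditions on the stress. Global weak solutions are also available once a term depending on $\nabla^2\by$ is added to the energy \cite{MR,BKS}. Without such a term, global solvability with large data is among the open problems discussed by Ball \cite{Ball02}; see also \cite{BS,Mac}.

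Radial motions have been studied mainly in domains that exclude the center, for instance the shells of Calderer \cite{Cal}. Very recently, Liu--Tan--Wang--Yang \cite{LTWY} and Huang--Liu--Zhu \cite{HLZ} constructed large classical radial solutions for Hookean elasticity with constant Newtonian viscosities, in an annulus and in an exterior domain respectively. For that system the solid ball is left open in \cite[Remark 1.5]{LTWY}. The center is where singularities are to be expected. Ball \cite{Ball82} showed that the radial energy minimizer of a strongly stretched ball has a cavity there, and Merle--Rapha\"el--Rodnianski--Szeftel \cite{MRRS} constructed viscous gas flows that implode there.

For fluids whose viscosities satisfy the relation of Bresch--Desjardins \cite{BD}, the center can be included. This was shown by Huang--Meng--Zhang \cite{HMZ}, Chen--Zhang--Zhu \cite{CZZ}, Wang--Zhang--Zhu \cite{WZZ} and Huang--Meng \cite{HM}, among others. These proofs start from the Bresch--Desjardins entropy, whose dissipation has a sign because the elastic stress is a function of the density alone. We know of no earlier result on global classical solutions with arbitrary radial data for a frame-indifferent solid whose domain contains the center.

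\subsection{Reformulation in spherical coordinates}
Put $k=n-1$, $r=|\bX|$ and $\be=\bX/r$. A vector field is called \emph{radial} if it has the form $g(r)\be$. For a radial motion $\by=\eta(t,r)\be$, set
\begin{equation*}
U=\eta_t,\qquad a=\eta_r,\qquad b=\frac{\eta}{r},\qquad J=ab^k .
\end{equation*}
Then $\nabla\by=a\,\be\otimes\be+b(\II-\be\otimes\be)$ and $\det\nabla\by=J$. Moreover,
\begin{equation}\label{br}
rb_r=a-b,\qquad a(t,0)=b(t,0).
\end{equation}
The divergence of $T_1(r)\be\otimes\be+T_2(r)(\II-\be\otimes\be)$ is $\cD(T_1,T_2)\be$, where
\begin{equation*}
\cD(T_1,T_2):=(T_1)_r+\frac kr(T_1-T_2).
\end{equation*}
Numerical subscripts on $\Phi$ and $W$ will denote derivatives in the singular values, evaluated at $(a,b,\dots,b)$. Thus $W_1=\Phi_1+b^kh'(J)$ and $W_2=\Phi_2+ab^{k-1}h'(J)$. Since $\nabla\by$ and $\nabla\by_t$ are diagonal in a common frame, \eqref{VE} becomes
\begin{equation}\label{rad}
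\begin{cases}
U_t=\cD\big(\mu(a)U_r,\ \mu(b)\tfrac Ur\big)+\cD(W_1,W_2),\qquad \eta_t=U,\\[2pt]
(\eta,U)|_{t=0}=(\eta_0,u_0).
\end{cases}
\end{equation}
At $r=1$, condition (D) reads $U=0$, and (T) reads $\mu(a)U_r+W_1=0$.

The task is to bound $a$ and $b$ from above and below up to $r=0$. There are three obstacles.
\begin{itemize}
\item[(i)] The coefficients of \eqref{rad} are singular at the center, so the one-dimensional arguments give bounds that degenerate there.
\item[(ii)] The elastic stress depends on $a$ and $b$ separately, and the term that would be the Bresch--Desjardins dissipation has no evident sign.
\item[(iii)] The volumetric stress is not controlled by the viscosity. In \eqref{MR}--\eqref{model} with $c_4>0$, the relaxation rate $W_{11}/\mu(a)$ is unbounded under compression.
\end{itemize}

\subsection{Main results}
Define
\begin{equation*}
\Gamma(\lambda):=\int_1^\lambda\mu(s)\dd s,\qquad \nu(\lambda):=\lambda^2\mu(\lambda).
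\end{equation*}
We write $g_1\sim g_2$ when $g_1/g_2$ lies between two positive constants. Our hypotheses are the following, with some constant $K>0$.

\begin{itemize}
\item[(H1)] $\mu_*:=\inf\mu>0$ and $\int_0^1\mu(s)\dd s=\infty$. In particular, $\Gamma$ maps $(0,\infty)$ onto $\RR$.
\smallskip
\item[(H2)] For all $a,b>0$, with $\Theta:=(a-b)\Phi_{12}+\Phi_1-\Phi_2$,
\begin{gather*}
\Phi_{11}\geq-K\mu(a),\qquad |\Theta|\leq K|\Gamma(a)-\Gamma(b)|,\\
|\Phi_1|+|\Phi_2|\leq K\big(1+|\Gamma(a)|+|\Gamma(b)|\big).
\end{gather*}
\item[(H3)] Either $h\equiv0$, or there are $m\geq1$, $\gamma>1$ and $q\geq0$ such that $\nu$ is nondecreasing, $\nu(\lambda)\sim1+\lambda^{m+1}$, and
\begin{gather*}
h''\geq0,\qquad |Jh'(J)|\leq K(1+h(J)),\\
h(J)\leq KJ^{1-\gamma}\ \text{ for }J\leq1,\qquad 1+h(J)\sim J^q\ \text{ for }J\geq1 .
\end{gather*}
When $n=3$, the second alternative also requires $\gamma<3$ and $q<2m$.
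\end{itemize}

Fix $\alpha\in(0,1)$ and let $\Omega_T=(0,T)\times\Omega$.

\begin{Definition}\label{def}
A radial motion $\by$ is a classical solution on $[0,T]$ if the following hold.
\begin{itemize}
\item[(i)] $\by\in C([0,T];C^2(\overline\Omega))$, and $\eta_r>0$ on $[0,T]\times[0,1]$.
\item[(ii)] The velocity $\bu=\by_t$ lies in $W^{2,1}_p(\Omega_T)$ for all $p<\infty$, and in $C^{2+\alpha,1+\alpha/2}([\tau,T]\times\overline\Omega)$ for all $\tau\in(0,T)$.
\item[(iii)] Problem \eqref{VE} and the boundary condition are satisfied pointwise.
\end{itemize}
\end{Definition}

\begin{Theorem}\label{T1}
Let $n\in\{2,3\}$, assume {\rm(H1)--(H3)}, and impose {\rm(D)} or {\rm(T)}. Let $\by_0,\bu_0\in C^{2+\alpha}(\overline\Omega)$ be radial, with $\eta_0'>0$ on $[0,1]$. Assume that $u_0(1)=0$ in case {\rm(D)}, and that the data satisfy {\rm(T)} in case {\rm(T)}. Then, for every $T>0$, there is exactly one classical radial solution on $[0,T]$. On $[0,T]\times[0,1]$ it satisfies
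\begin{equation}\label{bounds}
C(T)^{-1}\leq a,b\leq C(T),\qquad |U|+|a_r|+|b_r|\leq C(T).
\end{equation}
In particular, $\by(t,\cdot)$ is a diffeomorphism of $\overline\Omega$ onto a closed ball for all $t\geq0$.
\end{Theorem}

\begin{Corollary}\label{cor}
The conclusions of Theorem \ref{T1} hold for the following materials.
\begin{itemize}
\item[(i)] The Mooney--Rivlin solid \eqref{MR}--\eqref{model} with $1<\gamma<3$ and $1\leq q<6$.
\item[(ii)] Ogden solids with $\mu=\nu_0\lambda^{-2}+\nu_1\lambda^{m-1}$, $\nu_0,\nu_1>0$, $m\geq1$, and $h$ as in {\rm(H3)}. Here $\Phi$ is any finite sum, with positive coefficients, of terms $\sum_i\lambda_i^{d}$ with $1\leq d\leq m+1$ and, if $n=3$, of terms $\sum_{i<j}(\lambda_i\lambda_j)^{d/2}$ with $2\leq d\leq m+1$.
\item[(iii)] Any smooth isotropic energy $W=\Phi\geq0$ such that $\Phi_{11}$ is bounded below and $|D\Phi|+|D^2\Phi|\leq K\max_i(\lambda_i+\lambda_i^{-1})^d$ for some $d\geq0$, provided that $\mu(\lambda)\geq K^{-1}(\lambda+\lambda^{-1})^{d+2}$.
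\end{itemize}
\end{Corollary}

Case (iii) covers every smooth nonnegative isotropic rank-one convex energy with such polynomial bounds, as well as multi-well energies. For the clamped neo-Hookean ball we also determine the large-time behavior.

\begin{Theorem}\label{T2}
Let $n\in\{2,3\}$ and $W=\frac{c_1}{2}|F|^2+h(\det F)$ with $c_1>0$, and let $S$ be given by \eqref{model}. Assume that $h$ satisfies {\rm(H3)} with $m=3$, and that
\begin{equation}\label{hpp}
J^2h''(J)\geq K^{-1}\min\{1,J^{1-\gamma}\}\qquad\text{for all }J>0 .
\end{equation}
Impose {\rm(D)}, take any data as in Theorem \ref{T1}, and put $\bar\lambda=\eta_0(1)$. Then \eqref{bounds} holds with a constant independent of $T$, and there are $C,c>0$, depending on the data, such that
\begin{equation*}
\|\by_t(t)\|_{L^\infty(\Omega)}+\|\nabla\by(t)-\bar\lambda\II\|_{L^\infty(\Omega)}\leq Ce^{-ct}\qquad\text{for all }t\geq0 .
\end{equation*}
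\end{Theorem}

\begin{Remark}
Theorem \ref{T2} applies to case {\rm(i)} of Corollary \ref{cor} when $c_2=0$ and $c_1,c_4>0$. If also $c_3>0$ and $\bar\lambda$ is large, the limit $\bar\lambda\bX$ has energy at least $c\bar\lambda^{3q}$, while the deformation $\eta=(r^3+\bar\lambda^3-1)^{1/3}$, which has a cavity, has energy $O(\bar\lambda^2)$. This is the cavitation regime of \cite{Ball82}. Even then, no smooth radial data lead to a cavity, in finite or in infinite time.
\end{Remark}

\begin{Remark}
The conditions $\gamma<3$ and $q<2m$ describe the range in which the energy is formally subcritical. At a stretch $\lambda$, the viscous and acoustic times agree on the length $\ell=\lambda\mu(\lambda)W^{-1/2}$. A three-dimensional ball of this radius has energy of order $(\lambda\mu)^3W^{-1/2}$. For power laws this diverges as $\lambda\to0$ and as $\lambda\to\infty$ exactly in the stated range. We do not claim that singularities form outside it.
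\end{Remark}

\begin{Remark}
The condition $\int_0^1\mu=\infty$ cannot be dropped. The energy $\Phi=\sum_i\lambda_i$, $h\equiv0$, satisfies {\rm(H2)--(H3)}, and {\rm(T)} then reads $\partial_t\Gamma(a)=-1$ at $r=1$. If $\Gamma(0+)$ is finite, no solution is global.
\end{Remark}

\begin{Remark}
Replacing $\Phi$ by $\Phi-p_0\sum_i\lambda_i+\mathrm{const}$ leaves \eqref{rad} and {\rm(H2)} unchanged, and turns {\rm(T)} into a dead load $p_0$. Hence, when $c_1>0$, Corollary \ref{cor}{\rm(i)} also holds under a constant tensile or compressive dead load of any size.
\end{Remark}

\begin{Remark}
Let $\rho=1/\det F$ and $\mathbb B=FF^\top$, and let $\mathbb D$ be the symmetric Eulerian velocity gradient. For $W=\frac12|F|^2+\frac{1}{\gamma-1}(\det F)^{1-\gamma}$ and \eqref{model}, the Eulerian momentum equation is
\begin{equation*}
\rho(\bu_t+\bu\cdot\nabla\bu)+\nabla\rho^\gamma=\dive\big(\rho\mathbb B+\nu_0\rho\mathbb D+\nu_1\rho\mathbb B\mathbb D\mathbb B\big).
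\end{equation*}
This is the system of \cite{LTWY,HLZ} with a different viscous stress. Our theorems do not cover constant Eulerian viscosities, nor data without symmetry.
\end{Remark}

After fixing notation in \S\ref{s2}, we bound the strain gradient in terms of the velocity in \S\ref{s3}, and the velocity in terms of the strain gradient in \S\ref{s4}. Theorems \ref{T1} and \ref{T2} are proved in \S\ref{s5} and \S\ref{s6}. Appendix \ref{sA} contains the local theory, and Appendix \ref{sB} the proof of Corollary \ref{cor}.

\section{Notations and Main Strategies}\label{s2}

\subsection{Notations}
We write $|g|_p=(\int_0^1|g|^pr^k\dd r)^{1/p}$, $|g|_\infty=\sup_{[0,1]}|g|$ and $g_\pm=\max\{\pm g,0\}$. The constants $C,c>0$ depend only on the constitutive functions and the initial data. A constant $C(T)$ may also depend on $T$, and is bounded when $T$ is bounded. The symbol $C_*$ stands for $C$ under (D) and for $C(T)$ under (T). We set
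\begin{gather*}
R(t)=\eta(t,1),\qquad A=\Gamma(a),\qquad Z=\Gamma(a)-\Gamma(b),\\
f=\cD(\Gamma(a),\Gamma(b))=A_r+\frac krZ,\\
N_\pm(t)=\sup_{[0,t]\times[0,1]}f_\pm,\qquad N(t)=1+N_+(t)+N_-(t).
\end{gather*}

\subsection{Main strategies}
In a radial motion the viscous force equals $f_t$. Therefore the \emph{effective velocity}
\begin{equation}\label{V}
V:=U-f\qquad\text{satisfies}\qquad V_t=\cD(W_1,W_2).
\end{equation}
For $\mu=\lambda^{-2}$, this is the effective velocity of Bresch--Desjardins \cite{BD}. For constant $\mu$, it is a differentiated form of the variables used in \cite{And,Pego,Ryb}. For fluids, bounding $V$ along particle paths and then recovering the density, or $(\eta_r,\eta/r)$, is a known method \cite{Has,HMZ,CZZ,WZZ}. We need two estimates to make it work for solids without an entropy.

The first is $N\leq C(T)(1+\sup|U|)$. Equation \eqref{V} relaxes $V$, at an unbounded rate, towards $U$ plus a geometric term that is as large as $f$. Part of this term obeys a Hardy inequality with constant $\frac{n-1}{n}<1$. The other part has a sign, so we can bound $f_+$ first and $f_-$ afterwards. One-sided bounds on $V$ are also used for fluids in \cite{HM}.

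The second is $\sup|U|\leq C_*N^{1-\varepsilon}$. Since $N$ controls the strain gradient, the energy bounds the volumetric stress pointwise with the weight $r$. As in \cite{WZZ}, we absorb such a weighted stress in $L^p$ by the part of the dissipation that involves $U/r$. De Giorgi's method then gives the $L^\infty$-bound. Together the two estimates bound $N$.

\section{Global Uniform Estimates of the Effective Velocity}\label{s3}

We start from the following local result, proved in Appendix \ref{sA}.

\begin{Proposition}\label{local}
For data as in Theorem \ref{T1}, there are a maximal time $T^*\in(0,\infty]$ and a unique radial motion that is a classical solution on $[0,T]$ for all $T<T^*$. The function $f$ is continuous on $[0,T^*)\times[0,1]$, and $f(t,0)=0$. If $T^*<\infty$, then
\begin{equation}\label{crit}
\sup_{[0,T^*)\times[0,1]}\big(a+a^{-1}+b+b^{-1}+|a_r|+|b_r|+|U|\big)=\infty .
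\end{equation}
\end{Proposition}

In \S\ref{s3}--\S\ref{s4} we assume (H1)--(H3), fix $T<T^*$, and work on $[0,T]$.

\subsection{Basic estimates}
\begin{Lemma}\label{Lenergy}
The solution satisfies
\begin{equation}\label{energy}
\ddt\int_0^1\Big(\frac{U^2}{2}+W\Big)r^k\dd r+\int_0^1\Big(\mu(a)U_r^2+k\mu(b)\frac{U^2}{r^2}\Big)r^k\dd r=0 .
\end{equation}
If $h\not\equiv0$, then $C_*^{-1}\leq R(t)\leq C_*$.
\end{Lemma}
\begin{proof}
Identity \eqref{energy} follows by testing \eqref{rad} with $Ur^k$. Under (D), $R$ is constant, so consider (T). We have
\begin{equation*}
|R'|^2=\int_0^1(r^nU^2)_r\dd r\leq C\int_0^1\Big(U_r^2+\frac{U^2}{r^2}\Big)r^k\dd r,
\end{equation*}
and \eqref{energy} gives $R\leq C(T)$. By (H3), $\mu(b)U^2/r^2=\nu(b)|(\log b)_t|^2\geq c|(\log b)_t|^2$, so $|\log b|_2\leq C(T)$. Integrating $\log R\geq\log\eta=\log r+\log b$ against $r^k\dd r$ gives the lower bound.
\end{proof}

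\subsection{One-sided Hardy inequalities}
\begin{Lemma}\label{Lhardy}
For $0<r\leq1$,
\begin{equation}\label{hardy}
Z_\pm(r)\leq r^{-k}\int_0^rs^kf_\pm(s)\dd s\leq\frac rn\sup_{[0,r]}f_\pm .
\end{equation}
At every $r$ where $a>b$, we also have
\begin{equation}\label{hardy2}
\frac1b\int_b^a\lambda\mu(\lambda)\dd\lambda\leq r\sup_{[0,r]}f_+ .
\end{equation}
\end{Lemma}
\begin{proof}
Suppose that $a>b$ at $r$, and let $r_0\geq0$ be the largest zero of $a-b$ below $r$. On $(r_0,r)$ we have $Z>0$ and, by \eqref{br}, $b_s>0$. There,
\begin{equation*}
(s^kZ)_s=s^k\big(f-\mu(b)b_s\big)\leq s^kf,\qquad
\Big(\int_b^a\lambda\mu\dd\lambda\Big)_s=aA_s-b\mu(b)b_s\leq\eta_sf .
\end{equation*}
Integrate over $(r_0,r)$ and use $\eta=rb$. This gives \eqref{hardy2} and the bound for $Z_+$. If $a<b$ at $r$, the first inequality is reversed on $(r_0,r)$, which gives the bound for $Z_-$.
\end{proof}

\begin{Lemma}\label{Lstretch}
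On $[0,T]\times[0,1]$,
\begin{equation*}
|Z|\leq\frac rnN(t),\qquad |A_r|\leq2N(t),\qquad 1+|\Gamma(a)|+|\Gamma(b)|\leq C_*N(t).
\end{equation*}
\end{Lemma}
\begin{proof}
The first two bounds follow from \eqref{hardy} and $A_r=f-\frac krZ$. For the third, it is then enough to show $|A(t,1)|\leq C_*N(t)$. We have $A(t,1)=\Gamma(R)+Z(t,1)$. This settles case (D) and, by Lemma \ref{Lenergy}, case (T) with $h\not\equiv0$. In case (T) with $h\equiv0$, the boundary condition and (H2) give
\begin{equation*}
|A_t|=|\Phi_1|\leq K(1+2|A|+N)\qquad\text{at }r=1,
\end{equation*}
and Gr\"onwall's inequality applies.
\end{proof}

The volumetric force is described by the quantity
\begin{equation}\label{Q}
Q:=\frac ab\,\mu(a)(a-b)-Z=\int_b^a\frac{\nu(a)-\nu(\lambda)}{\lambda^2}\dd\lambda .
\end{equation}
Indeed, \eqref{br} gives
\begin{equation}\label{Jr}
J_r=b^k\Big(a_r+\frac kr\,\frac ab(a-b)\Big)=\frac{b^k}{\mu(a)}\Big(f+\frac krQ\Big).
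\end{equation}

\begin{Lemma}\label{LQ}
If $h\not\equiv0$, then
\begin{equation*}
0\leq\frac{Q(r)}{r}\leq\frac1n\sup_{[0,r]}f_-+C\sup_{[0,r]}f_+ .
\end{equation*}
\end{Lemma}
\begin{proof}
Since $\nu$ is nondecreasing, $Q\geq0$. If $a\leq b$, then $Q\leq-Z$, and we use \eqref{hardy}. If $a>b$, then $\lambda\mu(\lambda)\sim a\mu(a)$ for $\frac{a+b}{2}\leq\lambda\leq a$, by (H3). Hence
\begin{equation*}
Q\leq\frac ab\,\mu(a)(a-b)\leq\frac Cb\int_b^a\lambda\mu(\lambda)\dd\lambda,
\end{equation*}
and we use \eqref{hardy2}.
\end{proof}

\subsection{Control of the strain gradient by the velocity}
\begin{Lemma}\label{LN}
We have $N(T)\leq C(T)\big(1+\sup_{[0,T]}|U|_\infty\big)$.
\end{Lemma}
\begin{proof}
\textbf{1. The equation for $V$.} By \eqref{br},
\begin{equation}\label{force}
\cD(\Phi_1,\Phi_2)=\Phi_{11}a_r+\frac kr\Theta,\qquad \cD\big(b^kh'(J),ab^{k-1}h'(J)\big)=b^kh''(J)J_r .
\end{equation}
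Set
\begin{equation*}
\kappa_1=K+\frac{\Phi_{11}}{\mu(a)}\geq0,\qquad \kappa_2=\frac{b^{2k}h''(J)}{\mu(a)}\geq0,\qquad \mathcal R=-KA_r+\frac kr\Theta .
\end{equation*}
By (H2) and Lemma \ref{Lstretch}, $|\mathcal R|\leq3KN(t)$. From \eqref{V}, \eqref{Jr} and \eqref{force},
\begin{equation}\label{Veq}
V_t+(\kappa_1+\kappa_2)V=\kappa_1\Big(U-\frac krZ\Big)+\kappa_2\Big(U+\frac krQ\Big)+\mathcal R .
\end{equation}
The terms with $\kappa_2$ are absent if $h\equiv0$.

We use the following consequence of the variation of constants formula. If $v'+(\kappa_1+\kappa_2)v=\kappa_1g_1+\kappa_2g_2+\mathcal R$ on $[0,t]$, and $v(0),g_1,g_2\leq M$, then $v\leq M+\int_0^t|\mathcal R|\dd s$ on $[0,t]$. No upper bound for $\kappa_1,\kappa_2$ is involved.

\smallskip
\textbf{2. Bound for $f_+$.} Let $L=1+|V(0)|_\infty+\sup_{[0,T]}|U|_\infty$. Apply Step 1 to $-V$ at each fixed $r$, using \eqref{hardy} and $Q\geq0$. Since $f=U-V$, we find
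\begin{equation*}
N_+(t)\leq2L+\frac knN_+(t)+3K\int_0^tN\dd s .
\end{equation*}
As $1-\frac kn=\frac1n$, it follows that $N_+(t)\leq C\big(L+\int_0^tN\dd s\big)$.

\smallskip
\textbf{3. Bound for $f_-$.} Apply Step 1 to $V$, using \eqref{hardy} and Lemma \ref{LQ}:
\begin{equation*}
N_-(t)\leq2L+\frac knN_-(t)+CN_+(t)+3K\int_0^tN\dd s .
\end{equation*}
With Step 2 this gives $N(t)\leq C\big(L+\int_0^tN\dd s\big)$. Gr\"onwall's inequality finishes the proof.
\end{proof}

\section{Global Uniform Estimates of the Velocity}\label{s4}

In this section $N=N(T)$. Our aim is the following sublinear bound.

\begin{Proposition}\label{PU}
There is $\varepsilon\in(0,1)$, depending only on the constitutive functions, such that $\sup_{[0,T]}|U|_\infty\leq C_*N^{1-\varepsilon}$.
\end{Proposition}

\subsection{Weighted estimates for the volumetric stress}
Define
\begin{equation*}
\Sigma_h:=\frac{(b^kh'(J))^2}{\mu(a)}+\frac{(ab^{k-1}h'(J))^2}{\mu(b)}=(Jh'(J))^2\Big(\frac1{\nu(a)}+\frac1{\nu(b)}\Big).
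\end{equation*}

\begin{Lemma}\label{Lweight}
There are $d_0>0$ and $\varepsilon_0\in(0,1)$, depending only on $(n,m,\gamma,q)$, such that
\begin{equation*}
\Sigma_h\leq C_*N^{2d_0},\qquad \Sigma_h\leq C_*N^{2-2\varepsilon_0}\,\frac{\mu(b)}{r^2}\qquad\text{on }[0,T]\times(0,1].
\end{equation*}
\end{Lemma}
\begin{proof}
We may assume $h\not\equiv0$. Fix $t$, and put $H=1+h(J)$ and $\phi(\lambda)=\lambda\mu(\lambda)$.

\smallskip
\textbf{1. Reduction.} By (H3),
\begin{equation}\label{phi}
\phi(\lambda)\sim\lambda^{-1}+\lambda^m\sim1+|\Gamma(\lambda)|,\qquad \Sigma_h\leq\frac{CH^2}{\nu(\min\{a,b\})}.
\end{equation}
Lemma \ref{Lstretch} shows that $a^{\pm1},b^{\pm1}\leq C_*N$, and the first assertion follows. For the second, we must show that
\begin{equation}\label{goal}
\cM:=\frac{rH}{\sqrt{\mu(b)\,\nu(\min\{a,b\})}}\leq C_*N^{1-\varepsilon_0}.
\end{equation}
From \eqref{energy}, \eqref{Jr}, Lemma \ref{LQ} and (H3) we have
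\begin{equation}\label{logH}
\int_0^1Hr^k\dd r\leq C,\qquad |(\log J)_r|+|(\log H)_r|\leq\frac{CN}{\phi(a)} .
\end{equation}
We also use an elementary fact. Let $0<\ell\leq x_1$ and $x\in[0,x_1]$. If $w>0$, and $w\geq c_0w(x)$ on $[0,x_1]\cap[x-\ell,x+\ell]$, then
\begin{equation}\label{loc}
c_0\,w(x)\,\ell\,\bar x^k\leq n\int_0^{x_1}w(z)z^k\dd z,\qquad \bar x:=\max\{x,\ell\}.
\end{equation}
To see this, integrate over $[\bar x-\ell,\bar x]$ only. Now fix $r\in(0,1]$. There are three cases, according to the values of $a$ and $b$ at $r$.

\smallskip
\textbf{2. The case $J\leq1$.} Use the Eulerian radius $x=\eta\in[0,R]$, for which $r^k\dd r=J^{-1}x^k\dd x$. Since $1/\phi(a)\leq C\eta_r$, \eqref{logH} shows that $\log(H/J)$ is $CN$-Lipschitz in $x$. Apply \eqref{loc} with $w=H/J$ and $\ell=R/N$. By Lemma \ref{Lenergy},
\begin{equation*}
HJ^{-1}\bar x^k\leq C_*N,\qquad (C_*N)^{-1}\leq\bar x\leq C_* .
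\end{equation*}
At our point $J^{-1}\geq cH^{1/(\gamma-1)}$. Hence $H\leq C_*(N\bar x^{-k})^\theta$ with $\theta=1-\frac1\gamma$. Since $\nu\geq c$ and $\mu(b)\geq cb^{-2}$,
\begin{equation*}
\cM\leq CxH\leq C_*N^\theta\bar x^{1-k\theta}\leq C_*\big(N^\theta+N^{n\theta-1}\big).
\end{equation*}
Both exponents are less than $1$, because $n=2$ or $\gamma<3$.

\smallskip
\textbf{3. The case $J\geq1$, $a\geq b$.} Let $\ell=(1+|A(r)|)/(C_*N)$, with $C_*\geq4$ so large that $\ell\leq1$; this is possible by Lemma \ref{Lstretch}. For $|s-r|\leq\ell$, the same lemma gives $|A(s)-A(r)|\leq\frac12(1+|A(r)|)$. By \eqref{phi} and \eqref{logH}, $\phi(a(s))\sim\phi(a(r))$ and $H(s)\sim H(r)$ for such $s$. Then \eqref{loc} gives $H\ell\bar r^k\leq C$ with $\bar r=\max\{r,\ell\}$, and so
\begin{equation*}
r\ell\leq(\ell\bar r^k)^{2/n}\leq CH^{-2/n}.
\end{equation*}
Since $a\geq b$, we have $\phi(a)\phi(b)\geq c(ab)^m\geq cJ^{2m/n}$. Therefore
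\begin{equation*}
\cM=\frac{rH}{\phi(b)}\leq C_*N\frac{H^{1-2/n}}{\phi(a)\phi(b)}\leq C_*NJ^{-\omega},\qquad \omega:=\frac{2m-(n-2)q}{n}>0 .
\end{equation*}
On the other hand, $\cM\leq CH\leq CJ^q$. Together these give $\cM\leq C_*N^{q/(q+\omega)}$.

\smallskip
\textbf{4. The case $J\geq1$, $a\leq b$.} Here $b\geq1$. Since $b(s)^n=ns^{-n}\int_0^sJz^k\dd z$ and $h$ is convex, Jensen's inequality gives $s^n\big(1+h(b(s)^n)\big)\leq C$. Thus
\begin{equation}\label{jensen}
s\,b(s)^q\leq C\qquad\text{whenever }b(s)\geq1 .
\end{equation}
We claim that $b(r)^{m+q}\leq C_*N$. This is clear if $b(r)\leq2\max\{1,R\}$. Otherwise, since $b(1)=R$, there is $s\in(r,1)$ with $b(s)=\frac12b(r)\geq1$. By Lemma \ref{Lstretch} and \eqref{jensen},
\begin{equation*}
c\,b(r)^m\leq\Gamma(b(r))-\Gamma(b(s))\leq|A(r)-A(s)|+|Z(r)|+|Z(s)|\leq3Ns\leq CNb(r)^{-q},
\end{equation*}
which proves the claim. Using \eqref{jensen} at $r$, and then $a\leq b$, we get
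\begin{equation*}
\cM\leq\frac{Cb^{-q}(ab^k)^q}{b^{\frac{m-1}{2}}\max\{1,a\}^{\frac{m+1}{2}}}\leq C\Big(b^{(n-2)q-\frac{m-1}{2}}+b^{(n-1)q-m}\Big).
\end{equation*}
Both exponents are less than $m+q$, because $n\leq3$ and $(n-2)q<2m$. The claim now gives \eqref{goal}.
\end{proof}

\subsection{Estimates for a linear problem}
Let $[t_0,t_1]\subset[0,T]$ with $t_1-t_0\leq1$. Let $\mathcal V$ be the space of functions with $|w_r|_2+|w/r|_2<\infty$, where under (D) we also require $w(1)=0$. We keep the coefficients $\mu(a),\mu(b)$ of our solution. Given bounded functions $s_1,s_2$, consider
\begin{equation}\label{lin}
\langle w_t,\varphi\rangle+\int_0^1\Big(\big(\mu(a)w_r+s_1\big)\varphi_r+k\Big(\mu(b)\frac wr+s_2\Big)\frac\varphi r\Big)r^k\dd r=0\qquad\text{for all }\varphi\in\mathcal V .
\end{equation}
The pairing extends the scalar product of $L^2(r^k\dd r)$. By Lions' theorem \cite[Theorem 10.9]{Bre}, each initial value in $L^2(r^k\dd r)$ determines a unique solution with $w\in L^2(t_0,t_1;\mathcal V)$ and $w_t\in L^2(t_0,t_1;\mathcal V')$. The velocity $U$ solves \eqref{lin} with $(s_1,s_2)=(W_1,W_2)$.

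\begin{Lemma}\label{Llin}
Put $\Sigma=s_1^2/\mu(a)+s_2^2/\mu(b)$, let $\Sigma\leq\sigma^2$ for a constant $\sigma\geq0$, and let $p\geq2$. Suprema are taken over $[t_0,t_1]$.
\begin{itemize}
\item[(i)] If $\sigma=0$, then $|w(t)|_2\leq|w(t_0)|_2$ and $|w(t)|_\infty\leq e^{-\mu_*(t-t_0)}|w(t_0)|_\infty$.
\item[(ii)] If $w(t_0)=0$, then $\sup|w|_\infty\leq C\sigma^\vartheta(\sup|w|_p)^{1-\vartheta}$, where $\vartheta=\frac{n+2}{p+n+2}$.
\item[(iii)] If $w(t_0)=0$ and also $\Sigma\leq M^2\mu(b)/r^2$, then $\sup|w|_\infty\leq C(p)\sigma^\delta M^{1-\delta}$, where $\delta=\frac{n+4}{p+n+2}$.
\end{itemize}
\end{Lemma}
\begin{proof}
\textbf{1.} The first bound in (i) follows by testing with $w$. The function $\tilde w=e^{\mu_*(t-t_0)}w$ solves the same problem with the potential $k\mu(b)r^{-2}$ replaced by $k\mu(b)r^{-2}-\mu_*\geq0$. Testing with $(\pm\tilde w-|w(t_0)|_\infty)_+$ gives the second bound.

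\smallskip
\textbf{2.} For $j\geq0$, let $w_j=(w-j)_+$, and let $\psi(j)$ be the measure of $\{w>j\}$ with respect to $r^k\dd r\dd t$. Test with $w_j$ and use $ww_j\geq w_j^2$. By Young's inequality and $\mu\geq\mu_*$,
\begin{equation*}
\sup|w_j|_2^2+\int_{t_0}^{t_1}\big(|(w_j)_r|_2^2+|w_j|_2^2\big)\dd t\leq C\sigma^2\psi(j).
\end{equation*}
Regard $w_j$ as a scalar function on $\Omega$. The embedding $L^\infty_tL^2\cap L^2_tH^1\subset L^{2+4/n}$ gives
\begin{equation*}
\psi(j')\leq\Big(\frac{C\sigma}{j'-j}\Big)^{2+\frac4n}\psi(j)^{1+\frac2n}\qquad\text{for }j'>j\geq0 .
\end{equation*}
By Stampacchia's iteration lemma \cite[Chapter II, Lemma B.1]{KS}, this inequality implies that $\psi$ vanishes at $j+C\sigma\psi(j)^{1/(n+2)}$ for every $j\geq0$. The same holds for $-w$, so $w$ is bounded. With $Y=\sup|w|_p$ we have $\psi(j)\leq(Y/j)^p$. The choice $j=\sigma^\vartheta Y^{1-\vartheta}$ gives (ii).

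\smallskip
\textbf{3.} Since $w$ is bounded, we may test with $|w|^{p-2}w$. Young's inequality and $1\leq k\leq p$ give
\begin{equation*}
\frac1p\ddt|w|_p^p\leq\frac12\int_0^1|w|^{p-2}\Big(p\Sigma-\mu(b)\frac{w^2}{r^2}\Big)r^k\dd r .
\end{equation*}
The integrand is nonpositive wherever $w^2\geq pM^2$. Hence $|w|_p^p\leq C(p)\sigma^2M^{p-2}$. Inserting this in (ii) gives (iii).
\end{proof}

\subsection{Proof of Proposition \ref{PU}}
On $[t_0,t_1]$, split $U=U^0+U^h+U^\Phi$ into three solutions of \eqref{lin}:
\begin{itemize}
\item $U^0$ has initial value $U(t_0)$ and $s_1=s_2=0$;
\item $U^h$ has initial value $0$ and $(s_1,s_2)=(b^kh',ab^{k-1}h')$;
\item $U^\Phi$ has initial value $0$ and $(s_1,s_2)=(\Phi_1,\Phi_2)$.
\end{itemize}
Use Lemma \ref{Lweight} in Lemma \ref{Llin}(iii), with $p$ so large that $\delta d_0\leq\varepsilon_0/2$. Then
\begin{equation*}
\sup|U^h|_\infty\leq C_*N^{1-\varepsilon_0/2}.
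\end{equation*}
By \eqref{energy} and Lemma \ref{Llin}(i), $|U|_2+|U^0|_2\leq C$. Hence $\sup|U^\Phi|_2\leq C_*N^{1-\varepsilon_0/2}$. By (H2) and Lemma \ref{Lstretch}, we may take $\sigma=C_*N$ for $U^\Phi$. Lemma \ref{Llin}(ii) with $p=2$ then gives $\sup|U^\Phi|_\infty\leq C_*N^{1-\varepsilon}$, where $\varepsilon=\varepsilon_0/(n+4)$. Altogether,
\begin{equation*}
|U(t)|_\infty\leq e^{-\mu_*(t-t_0)}|U(t_0)|_\infty+C_*N^{1-\varepsilon}\qquad\text{for }t\in[t_0,t_1].
\end{equation*}
Take $t_0=0,1,2,\dots$ and sum the geometric series. \qed

\section{Global Existence and Uniqueness}\label{s5}

We now prove Theorem \ref{T1}. For $T<T^*$, Lemma \ref{LN} and Proposition \ref{PU} give
\begin{equation*}
N(T)\leq C(T)N(T)^{1-\varepsilon},
\end{equation*}
and $N(T)$ is finite by Proposition \ref{local}. Hence $N(T)\leq C(T)$, and $|U|\leq C(T)$ by Proposition \ref{PU}. Lemma \ref{Lstretch} and (H1) confine $a$ and $b$ to an interval $[C(T)^{-1},C(T)]$. They also give
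\begin{equation*}
\mu_*|a_r|\leq|A_r|\leq2N,\qquad \mu_*|b_r|\leq\frac{|Z|}{r}\leq N .
\end{equation*}
This is \eqref{bounds}. If $T^*$ were finite, these constants would stay bounded as $T\uparrow T^*$, contrary to \eqref{crit}. Thus $T^*=\infty$. Uniqueness is part of Proposition \ref{local}. \qed

\section{Time-Independent Estimates and Exponential Convergence}\label{s6}

Assume the hypotheses of Theorem \ref{T2}. They imply (H1)--(H3), by Appendix \ref{sB}. Under (D), the only constant that depends on $T$ is the one in Lemma \ref{LN}, and we first improve that lemma.

Here $\cD(\Phi_1,\Phi_2)=c_1(a_r+kb_r)=c_1b^{-k}J_r-\frac kr\frac{c_1(a-b)^2}{b}$. By \eqref{Jr} and \eqref{force},
\begin{equation}\label{Veq2}
V_t=\kappa\Big(U+\frac kr(Q-P)-V\Big),
\end{equation}
where
\begin{equation*}
\kappa=\frac{c_1+b^{2k}h''(J)}{\mu(a)}>0,\qquad P=\frac{c_1\nu(a)(a-b)^2}{b\,\big(c_1a^2+J^2h''(J)\big)}\geq0 .
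\end{equation*}

\begin{Lemma}\label{LP}
For all $a,b>0$, we have $P-Q\leq Z_++C\min\{1,Z^2\}$.
\end{Lemma}
\begin{proof}
Since $P\leq\mu(a)(a-b)^2/b$, definition \eqref{Q} gives $P-Q\leq Z-\mu(a)(a-b)$. This is at most $Z$ if $a\geq b$. It is nonpositive if $a_*\leq a<b$, where $a_*=(\nu_0/\nu_1)^{1/4}$, because $\mu$ increases on $[a_*,\infty)$. It remains to treat $a<\min\{b,a_*\}$.

Let $\varsigma=k(\gamma-1)/(\gamma+1)$. By (H3), $\varsigma<1$. Suppose first that $b\geq\max\{1,4a_*\}$. Then
\begin{equation*}
Q=\nu_1\int_a^b(\lambda^4-a^4)\lambda^{-2}\dd\lambda\geq cb^3 .
\end{equation*}
Either $a\geq b^{-\varsigma}$, or $J\leq b^{k-\varsigma}$ and hence $J^{1-\gamma}\geq b^{-2\varsigma}$. In both cases \eqref{hpp} gives $P\leq Cb^{1+2\varsigma}$. So there is a constant $b_*$ such that $P\leq Q$ for $b\geq b_*$.

Finally, let $a<b\leq b_*$. Then $P\leq C(a-b)^2/b\leq C$ by \eqref{hpp}. Also $|Z|\geq\nu_0\frac{b-a}{ab}\geq c\frac{b-a}{b}$, so $P\leq CZ^2$. Since $Q\geq0$, the lemma follows.
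\end{proof}

\begin{Lemma}\label{Lunif}
We have $N(T)\leq C$ for all $T>0$.
\end{Lemma}
\begin{proof}
Let $L=1+|V(0)|_\infty+\sup_{[0,T]}|U|_\infty$. For $0<\varrho\leq1$, put
\begin{equation*}
\cN_\pm(\varrho)=\sup_{[0,T]\times[0,\varrho]}f_\pm,\qquad \cN=\cN_++\cN_-,\qquad E(\varrho)=\sup_{[0,T]\times(0,\varrho]}\frac{\min\{1,Z^2\}}{r}.
\end{equation*}
The bounds in Lemmas \ref{Lhardy} and \ref{LQ} at the radius $r$ involve $f$ only on $[0,r]$. Hence \eqref{Veq2}, Lemma \ref{LP} and the comparison used in Lemma \ref{LN} give
\begin{equation*}
\cN_+\leq2L+\frac kn\cN_++CE,\qquad \cN_-\leq2L+\frac kn\cN_-+C\cN_+ .
\end{equation*}
So there is $C_1\geq1$, independent of $T$ and $\varrho$, such that
\begin{equation}\label{boot}
\cN(\varrho)\leq C_1\big(L+E(\varrho)\big).
\end{equation}
By \eqref{hardy}, $E(\varrho)\leq\varrho\,\cN(\varrho)^2$. Let $\varrho_0=(8C_1^2L)^{-1}$. For $\varrho\leq\varrho_0$, inequality \eqref{boot} excludes the value $\cN(\varrho)=2C_1L$. Since $\cN$ is continuous and $\cN(0+)=0$, we get $\cN(\varrho_0)<2C_1L$. It follows that
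\begin{equation*}
E(1)\leq\varrho_0(2C_1L)^2+\varrho_0^{-1}\leq CL .
\end{equation*}
Now \eqref{boot} with $\varrho=1$ gives $N(T)\leq CL$. By Proposition \ref{PU}, $N(T)\leq CN(T)^{1-\varepsilon}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
As in \S\ref{s5}, Lemma \ref{Lunif} gives \eqref{bounds} with a constant independent of $T$.

\smallskip
\textbf{1. A weighted estimate for $V$.} The stretches now lie in a fixed compact interval, so $\kappa\sim1$ and $P+Q\leq C(a-b)^2\leq Cr|Z|$. For $\Lambda>0$, put $\|g\|_\Lambda=|e^{-\Lambda r}g|_2$. By \eqref{hardy}, $r^{k/2}|Z|\leq\int_0^rs^{k/2}|f|\dd s$. Young's convolution inequality then gives
\begin{equation*}
\|Z\|_\Lambda\leq\Lambda^{-1}\|f\|_\Lambda\leq\Lambda^{-1}\big(\|U\|_\Lambda+\|V\|_\Lambda\big).
\end{equation*}
Multiply \eqref{Veq2} by $e^{-2\Lambda r}Vr^k$, integrate, and fix $\Lambda$ large. We obtain
\begin{equation}\label{Vdecay}
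\ddt\|V\|_\Lambda^2+c\|V\|_\Lambda^2\leq C|U|_2^2 .
\end{equation}

\smallskip
\textbf{2. Decay in $L^2$.} Condition (D) gives
\begin{equation*}
\int_0^1(a+kb-n\bar\lambda)r^k\dd r=0,\qquad \int_0^1(J-\bar\lambda^n)r^k\dd r=0 .
\end{equation*}
By $a^2+kb^2\geq\frac1n(a+kb)^2$ and Jensen's inequality, $\mathcal W:=\int_0^1\big(W-W(\bar\lambda\II)\big)r^k\dd r\geq0$. The first identity also shows that the linear term in the Taylor expansion of $W$ at $\bar\lambda\II$ integrates to zero. Hence $\mathcal W\leq C(|a-\bar\lambda|_2^2+|b-\bar\lambda|_2^2)$. Since $b(t,1)=\bar\lambda$, integration by parts gives $|b-\bar\lambda|_2\leq\frac2n|rb_r|_2=\frac2n|a-b|_2$. Therefore
\begin{equation}\label{coer}
\mathcal W^{1/2}+|a-\bar\lambda|_2+|b-\bar\lambda|_2\leq C|Z|_2\leq C\big(|U|_2+\|V\|_\Lambda\big).
\end{equation}
Let $\mathcal L=\frac12|U|_2^2+\mathcal W+\delta_0\|V\|_\Lambda^2$. For small $\delta_0>0$, \eqref{energy}, \eqref{Vdecay} and \eqref{coer} give $\mathcal L'\leq-c\mathcal L$. So $U$ and $\nabla\by-\bar\lambda\II$ decay exponentially in $L^2$.

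\smallskip
\textbf{3. Decay in $L^\infty$.} The matrix $\nabla\by(t)$ is Lipschitz on $\Omega$ uniformly in $t$. By interpolation, $\nabla\by-\bar\lambda\II$ decays exponentially in $L^\infty$. On $[t_0,t_0+1]$, apply Lemma \ref{Llin}(i) to $U^0$, and Lemma \ref{Llin}(ii) with $p=2$ and $\sigma\leq C$ to $U-U^0$. This gives
\begin{equation*}
|U(t)|_\infty\leq e^{-\mu_*(t-t_0)}|U(t_0)|_\infty+Ce^{-ct_0}.
\end{equation*}
Iterating over $t_0=0,1,2,\dots$ completes the proof.
\end{proof}

\appendix
\section{Local Theory}\label{sA}

We use standard linear parabolic theory; see \cite[Chapter IV, Theorems 5.2, 5.3 and 9.1]{LSU} and \cite[Theorem 2.1]{DHP}. For $p>n+2$, put
\begin{equation*}
\|\bw\|_{\tau}=\|\bw\|_{W^{2,1}_p(\Omega_\tau)}+\sup_{[0,\tau]}\|\bw\|_{C^1(\overline\Omega)} .
\end{equation*}
Recall that $W^{2,1}_p$ embeds in $C^{1+\omega,(1+\omega)/2}$ with $\omega=1-\frac{n+2}{p}$.

\begin{Lemma}\label{Lpar}
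Let $0<\tau\leq T$, and let $\chi$ be continuous and positive on $\overline{\Omega_\tau}$. Consider $\bw_t-\chi\Delta\bw=\boldsymbol g$, with either $\bw=\boldsymbol 0$ or $\partial_r\bw=\beta(t)\bX$ on $\partial\Omega$; in the first case put $\beta=0$. Let $\boldsymbol g\in L^p$ and $\beta\in W^{1,p}(0,\tau)$, and let $\bw(0)\in W^{2-2/p,p}(\Omega)$ satisfy the boundary condition. Then there is a unique solution in $W^{2,1}_p(\Omega_\tau)$, and
\begin{equation*}
\|\bw\|_\tau\leq C\big(\|\bw(0)\|_{W^{2-2/p,p}}+\|\boldsymbol g\|_{L^p(\Omega_\tau)}+\|\beta'\|_{L^p(0,\tau)}\big).
\end{equation*}
Here $C$ depends only on $p$, $T$, and the positive bounds and modulus of continuity of $\chi$. If moreover $\chi,\boldsymbol g\in C^{\alpha,\alpha/2}$ and $\beta\in C^1$, then $\bw\in C^{2+\alpha,1+\alpha/2}$ away from $t=0$.
\end{Lemma}

To obtain this form from the cited theorems, subtract $\beta(t)\bX$, and extend $\boldsymbol g$ and $\beta'$ by zero and $\chi$ constantly to $[0,T]$. For the last assertion, multiply by a cut-off function of $t$. If $\chi$ depends only on $(t,r)$ and the data are radial, then $\bw$ is radial, by uniqueness and $O(n)$-invariance.

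\begin{proof}[Proof of Proposition \ref{local}]
Equation \eqref{rad} is equivalent to
\begin{equation}\label{vec}
\bu_t-\mu(a)\Delta\bu=\cF\be,\qquad \cF=\mu'(a)a_rU_r+k\,\frac{\mu(a)-\mu(b)}{r}\,\frac Ur+\cD(W_1,W_2).
\end{equation}
Condition (T) is the Neumann condition with $\beta=-W_1/\mu(a)$ evaluated at $r=1$. Note that $W_1=W_2$ when $a=b$. By \eqref{br}, $\cF$ is therefore a linear combination of $a_r$ and $b_r$, whose coefficients are smooth in $(a,b)$ and affine in $(U_r,U/r)$. Along any ray, $a_r$ and $b_r$ are components of $\nabla^2\by$. Conversely, $\nabla^2\by$ is a linear combination of $a_r$ and $b_r$ with coefficients polynomial in $\be$.

Fix $p>2n$. Call a radial motion $\by=\by_0+\int_0^t\bu\dd s$ a \emph{strong solution} if $\bu\in W^{2,1}_p$, $\eta_r>0$, and \eqref{vec} holds with the initial and boundary conditions.

\smallskip
\textbf{1. Strong solutions.} This step uses only $\by_0\in W^{2,p}$ and $\bu_0\in W^{2-2/p,p}$, with $\eta_0'>0$ and the boundary condition at $t=0$. Consider radial $\bv$ with $\bv(0)=\bu_0$ and $\|\bv\|_\tau\leq M_0$. Compute $a,b,\cF,\beta$ from $\bv$ and $\by=\by_0+\int_0^t\bv\dd s$. We have
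\begin{equation*}
\|\by(t)-\by_0\|_{C^1}\leq\tau M_0,\qquad \|\by(t)-\by_0\|_{W^{2,p}}\leq\tau^{1-1/p}M_0,
\end{equation*}
so $a$ and $b$ stay in a fixed compact subset of $(0,\infty)$ for small $\tau$. Define $\bu$ by Lemma \ref{Lpar}, with initial value $\bu_0$ and
\begin{equation*}
\chi=\mu(\eta_0'),\qquad \boldsymbol g=\big(\mu(a)-\mu(\eta_0')\big)\Delta\bv+\cF\be .
\end{equation*}
By the structure of $\cF$ and $\beta$, the map $\bv\mapsto(\boldsymbol g,\beta')\in L^p\times L^p$ has size and Lipschitz constant at most $C(M_0)\tau^{1/p}$. Thus $\bv\mapsto\bu$ is a contraction of this set into itself if $M_0$ is large and $\tau$ is small. The same estimate gives uniqueness. We obtain a maximal strong solution on an interval $[0,T^*)$.

\smallskip
\textbf{2. Regularity.} Work on $[0,T]$ with $T<T^*$. Put $\xi=(a-b)^2/r$, $\kappa=W_{11}/\mu(a)$ and $G=a_r+kb_r$. The functions
\begin{equation*}
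(a-b)W_{12}+W_1-W_2-\kappa Z\qquad\text{and}\qquad Z-\mu(a)(a-b)
\end{equation*}
vanish on $\{a=b\}$, together with their derivatives in $a$. Hence there are smooth functions $\Psi_1,\Psi_2$ of $(a,b)$ such that
\begin{equation}\label{reg}
V_t+\kappa V=\kappa U+\Psi_1\xi,\qquad \mu(a)G=f+\Psi_2\xi,\qquad b_r=\int_0^1s^nG(t,sr)\dd s .
\end{equation}
The last identity comes from $(r^n(a-b))_r=r^nG$.

Since $\by_0\in C^{2+\alpha}$ is odd, $V(0,\cdot)$ is in $C^\alpha[0,1]$ and vanishes at $r=0$. By Morrey's inequality, $|a-b|\leq Cr^{1-n/p}$, so $\xi$ is bounded. Then \eqref{reg} shows in turn that $V$, $f$, $G$, $b_r$ and $a_r$ are bounded. Consequently
\begin{equation*}
\xi_r=2b_r(a_r-b_r)-b_r^2\qquad\text{and}\qquad \xi_t=2b_r\Big(U_r-\frac Ur\Big)
\end{equation*}
are bounded, so $a$, $b$ and $\xi$ are Lipschitz in $(t,r)$. A second use of \eqref{reg} shows that $V$, $f$, $G$, $b_r$ and $a_r$ are in $C^{\alpha,\alpha/2}$ and vanish at $r=0$. In particular, $\by\in C([0,T];C^2(\overline\Omega))$.

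Now $\cF$ and $\beta'$ are bounded. Lemma \ref{Lpar} with $\chi=\mu(a)$ gives $\bu\in W^{2,1}_{p'}$ for all $p'<\infty$, and so $\nabla\bu\in C^{\alpha,\alpha/2}$. Then $\cF\in C^{\alpha,\alpha/2}$ and $\cF(t,0)=0$, which gives $\cF\be\in C^{\alpha,\alpha/2}$. Also $\beta\in C^1$. By the last part of Lemma \ref{Lpar}, the solution is classical.

\smallskip
\textbf{3. Continuation.} Suppose that $T^*<\infty$ and that \eqref{crit} fails. Then $\eta_t$ and $\eta_{rr}$ are bounded, so $a$ is Lipschitz in $r$ and, by interpolation, $\frac12$-H\"older in $t$. Hence Lemma \ref{Lpar} applies with $\chi=\mu(a)$ and a constant that is uniform for $\tau<T^*$. Since $|\cF|+|\beta'|\leq C(1+\|\nabla\bu\|_{L^\infty})$, we get
\begin{equation*}
\|\bu\|_\tau^p\leq C+C\int_0^\tau\|\bu\|_s^p\dd s .
\end{equation*}
By Gr\"onwall's inequality, $\bu\in W^{2,1}_p(\Omega_{T^*})$. The traces of $(\by,\bu)$ at $T^*$ are then admissible data for Step 1, which contradicts the maximality of $T^*$.
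\end{proof}

\section{Verification of the Constitutive Hypotheses}\label{sB}

\begin{proof}[Proof of Corollary \ref{cor}]
Hypotheses (H1) and (H3) are immediate in all three cases; in (i), take $m=3$, and take $q=0$ in (H3) if $c_3=0$. The lower bound for $\Phi_{11}$ is also clear. We check the other two bounds in (H2).

\smallskip
\textbf{1. Cases (i) and (ii).} It suffices to treat a single term, which is homogeneous of degree $d\in[1,m+1]$. Let $\lambda_+=\max\{a,b\}$. The functions $\Phi_1$, $\Phi_2$ and $\Theta$ are homogeneous of degree $d-1$ and bounded on $\{\lambda_+=1\}$. Moreover, $\Theta$ is smooth near $\{a=b\}$ and vanishes there. Hence
\begin{equation*}
|\Phi_1|+|\Phi_2|\leq C\lambda_+^{d-1}\leq C\big(1+|\Gamma(\lambda_+)|\big),\qquad |\Theta|\leq C\lambda_+^{d-2}|a-b| .
\end{equation*}
Integrating $\mu$ over the upper half of the interval between $a$ and $b$ gives $|Z|\geq c\mu(\lambda_+)|a-b|$. Since $\lambda^{d-2}\leq C\mu(\lambda)$, (H2) follows.

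\smallskip
\textbf{2. Case (iii).} Let $\lambda_-=\min\{a,b\}$ and $\Lambda=\max\{\lambda_+,\lambda_-^{-1}\}$. Since $1+|\Gamma(\lambda)|\geq c(\lambda+\lambda^{-1})^{d+1}$, the bound for $|\Phi_1|+|\Phi_2|$ holds. By symmetry, $\Phi_2(a,b,\dots)=\Phi_1(b,a,\dots)$, so the mean value theorem gives $|\Theta|\leq C\Lambda^d|a-b|$. It remains to show $|Z|\geq c\Lambda^d|a-b|$.

If $\Lambda=\lambda_+$, integrate $\mu$ over the upper half of $[\lambda_-,\lambda_+]$. If $\Lambda=\lambda_-^{-1}$, integrate over $[\lambda_-,\min\{2\lambda_-,\lambda_+\}]$. On this interval $\mu\geq c\Lambda^{d+2}$, and its length is at least $\frac{\lambda_-}{\lambda_+}|a-b|\geq\Lambda^{-2}|a-b|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} G. Andrews, On the existence of solutions to the equation $u_{tt}=u_{xxt}+\sigma(u_x)_x$, \textit{J. Differential Equations} \textbf{35} (1980), 200--231.

\bibitem{Ant} S. S. Antman, Physically unacceptable viscous stresses, \textit{Z. Angew. Math. Phys.} \textbf{49} (1998), 980--988.

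\bibitem{AS} S. S. Antman and T. I. Seidman, Quasilinear hyperbolic-parabolic equations of one-dimensional viscoelasticity, \textit{J. Differential Equations} \textbf{124} (1996), 132--185.

\bibitem{Ball82} J. M. Ball, Discontinuous equilibrium solutions and cavitation in nonlinear elasticity, \textit{Philos. Trans. Roy. Soc. London Ser. A} \textbf{306} (1982), 557--611.

\bibitem{Ball02} J. M. Ball, Some open problems in elasticity, in \textsl{Geometry, Mechanics, and Dynamics}, Springer, New York, 2002, 3--59.

\bibitem{BS} J. M. Ball and Y. \c{S}eng\"ul, Quasistatic nonlinear viscoelasticity and gradient flows, \textit{J. Dynam. Differential Equations} \textbf{27} (2015), 405--442.

\bibitem{BKS} B. Bene\v{s}ov\'a, M. Kampschulte, and S. Schwarzacher, A variational approach to hyperbolic evolutions and fluid-structure interactions, \textit{J. Eur. Math. Soc.} \textbf{26} (2024), 4615--4697.

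\bibitem{BD} D. Bresch and B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, \textit{Commun. Math. Phys.} \textbf{238} (2003), 211--223.

\bibitem{Bre} H. Brezis, \textsl{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, New York, 2011.

\bibitem{Cal} M. C. Calderer, Radial motions of viscoelastic shells, \textit{J. Differential Equations} \textbf{63} (1986), 289--305.

\bibitem{CZZ} G.-Q. Chen, J. Zhang, and S. Zhu, Global regular solutions of the multidimensional degenerate compressible Navier--Stokes equations with large initial data of spherical symmetry, arXiv:2512.18545.

\bibitem{Daf} C. M. Dafermos, The mixed initial-boundary value problem for the equations of nonlinear one-dimensional viscoelasticity, \textit{J. Differential Equations} \textbf{6} (1969), 71--86.

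\bibitem{Dem} S. Demoulini, Weak solutions for a class of nonlinear systems of viscoelasticity, \textit{Arch. Ration. Mech. Anal.} \textbf{155} (2000), 299--334.

\bibitem{DHP} R. Denk, M. Hieber, and J. Pr\"uss, Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data, \textit{Math. Z.} \textbf{257} (2007), 193--224.

\bibitem{FD} G. Friesecke and G. Dolzmann, Implicit time discretization and global existence for a quasi-linear evolution equation with nonconvex energy, \textit{SIAM J. Math. Anal.} \textbf{28} (1997), 363--380.

\bibitem{Has} B. Haspot, Existence of global strong solution for the compressible Navier--Stokes equations with degenerate viscosity coefficients in 1D, \textit{Math. Nachr.} \textbf{291} (2018), 2188--2203.

\bibitem{HM} X. Huang and W. Meng, Global classical solutions for arbitrarily large radial data of the compressible Navier--Stokes equations with optimal Bresch--Desjardins viscosities, arXiv:2612.21301.

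\bibitem{HMZ} X. Huang, W. Meng, and X. Zhang, On global classical and weak solutions with arbitrary large initial data to the multi-dimensional viscous Saint-Venant system and compressible Navier--Stokes equations subject to the BD entropy condition under spherical symmetry, arXiv:2512.15029.

\bibitem{HLZ} Y. Huang, Q. Liu, and C. Zhu, Global existence of spherically symmetric classical solutions to the 3D compressible viscoelastic equations with large initial data in an exterior domain, arXiv:2612.32155.

\bibitem{KS} D. Kinderlehrer and G. Stampacchia, \textsl{An Introduction to Variational Inequalities and Their Applications}, Academic Press, New York, 1980.

\bibitem{KLST} K. Koumatos, C. Lattanzio, S. Spirito, and A. E. Tzavaras, Existence and uniqueness for a viscoelastic Kelvin--Voigt model with nonconvex stored energy, arXiv:2012.10344.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, and N. N. Ural'tseva, \textsl{Linear and Quasi-linear Equations of Parabolic Type}, American Mathematical Society, Providence, RI, 1968.

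\bibitem{LM} M. Lewicka and P. B. Mucha, A local existence result for system of viscoelasticity with physical viscosity, arXiv:1209.5584.

\bibitem{LTWY} C. Liu, Z. Tan, Y. Wang, and J. Yang, Global existence of classical solutions to the compressible viscoelastic system with large initial data of spherical symmetry, arXiv:2612.27701.

\bibitem{Mac} L. Machill, Nonlinear relations of viscous stress and strain rate in nonlinear viscoelasticity, arXiv:2409.11882.

\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski, and J. Szeftel, On the implosion of a compressible fluid II: Singularity formation, \textit{Ann. of Math.} \textbf{196} (2022), 779--889.

\bibitem{MR} A. Mielke and T. Roub\'{\i}\v{c}ek, Thermoviscoelasticity in Kelvin--Voigt rheology at large strains, \textit{Arch. Ration. Mech. Anal.} \textbf{238} (2020), 1--45.

\bibitem{Pego} R. L. Pego, Phase transitions in one-dimensional nonlinear viscoelasticity: admissibility and stability, \textit{Arch. Ration. Mech. Anal.} \textbf{97} (1987), 353--394.

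\bibitem{PF} M. Potier-Ferry, On the mathematical foundations of elastic stability theory. I, \textit{Arch. Ration. Mech. Anal.} \textbf{78} (1982), 55--72.

\bibitem{Ryb} P. Rybka, Dynamical modelling of phase transitions by means of viscoelasticity in many dimensions, \textit{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{121} (1992), 101--138.

\bibitem{WZZ} D. Wang, J. Zhang, and S. Zhu, Global dynamics of viscous gaseous stars in a physical vacuum, arXiv preprint, July 2026.

\end{thebibliography}
\end{document}
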